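\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cy}{\mathcal C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Arbitrary dynamics and chaos\\ in scalar parabolic equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar parabolic equation $u_t=u_{xx}+f(x,u,u_x)$ on an interval or a circle obeys a Poincar\'e--Bendixson theorem: its only recurrent motions are equilibria and periodic orbits. We determine all compact metric graphs with Kirchhoff conditions on which this remains true. They are the stars and the circle. On every other graph, whatever its edge lengths, some smooth $f$ produces positive topological entropy.

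If the graph has a cycle and a branch point, much more is true. Every vector field in every finite dimension is realized, up to an arbitrarily small $C^r$ error, as the slow dynamics on an invariant manifold. A constant drift around the cycle and a reaction term $g(x,u)$ suffice. In particular, one fixed ring with one pendant edge carries dynamics of unbounded dimension. The proof places any number of eigenvalues on the imaginary axis by tuning the Weyl function of a side edge. On trees, where all eigenvalues are real, we construct a horseshoe on a three-dimensional slow manifold.
\end{abstract}

\section{Introduction}

The long-time behavior of a scalar reaction--advection--diffusion equation depends strongly on its spatial domain. On an interval with separated boundary conditions, bounded solutions converge to equilibria, as shown by Zelenyak \cite{Ze} and Matano \cite{Ma78}. On a circle, Fiedler and Mallet-Paret \cite{FM} proved a Poincar\'e--Bendixson theorem. In two or more space dimensions, Pol\'a\v cik \cite{Po} and Dancer and Pol\'a\v cik \cite{DP} realized dense sets of vector fields on invariant manifolds. Joly and Raugel \cite{JR} survey these three regimes.

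Metric graphs are missing from this picture. They are one-dimensional, but the number of zeros of a solution of a linear equation can increase when a zero crosses a branch point. The monotonicity of this number is the basis of \cite{FM}. We ask on which graphs the Poincar\'e--Bendixson property survives, and how complicated the dynamics can be on the others.

Let $\Gamma$ be either a circle or a compact connected metric graph with finitely many edges and no vertices of degree two. Loops and multiple edges are allowed. A \emph{branch point} is a vertex of degree at least three. A \emph{star} is a tree with at most one branch point, so an interval is a star. We study
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x),\qquad x\in\Gamma,
\end{equation}
with the Kirchhoff conditions: $u$ is continuous, and at each vertex its derivatives into the adjacent edges add up to zero. The function $f$ is $C^\infty$ on each closed edge, and smooth and periodic in $x$ on the circle. Equation \eqref{pde} generates a smooth local semiflow on the fractional power space $X=X^\alpha$ of the Kirchhoff Laplacian in $L^2(\Gamma)$ \cite{He}. We fix $\alpha\in(3/4,1)$, so that $X$ embeds into $C^1$ on every edge.

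Parabolic equations on graphs have been studied for solvability \cite{vB}, stability of steady states \cite{Ya}, convergence to a ground state \cite{MP}, and propagation of fronts \cite{MJ}. The nonlinear equations in \cite{Ya,MP,MJ} have an energy functional, which excludes nontrivial recurrence on a compact graph. To our knowledge, the Poincar\'e--Bendixson question for \eqref{pde} has remained open, and no chaotic example was known.

The main result, Theorem \ref{thm-universal}, concerns any graph with a cycle and a branch point. For every $n$ and every smooth vector field $h$ on a ball in $\R^n$, we find an equation \eqref{pde} that reduces on an invariant manifold to $n$ fast phases and $n$ slow variables. The slow variables follow $h$ up to a prescribed error. Theorem \ref{thm-tree} gives chaos on every tree with two branch points. Together they yield the classification in Theorem \ref{thm-class}: the Poincar\'e--Bendixson property holds for all $f$ exactly on stars and on the circle.

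The usual realization method \cite{Po,DP} starts from an operator with a large kernel. It is unavailable on a fixed graph, where the dimension of a kernel is at most twice the number of edges. We use many distinct imaginary eigenvalues instead and realize $h$ in the amplitude equations. Amplitude equations were realized in this manner for delay equations by Choi and LeBlanc \cite{CL}. Our result is an approximation theorem, and we do not remove the fast phases. We also leave open whether a fixed tree can carry dynamics of arbitrary dimension.

Section 2 contains the spectral construction, and Section 3 derives the realization theorem from it. Section 4 exhibits a horseshoe in a model system of three ordinary differential equations. This system is realized on trees in Section 5. The classification is completed in Section 6.

Our conventions are as follows:
\begin{itemize}
\item primes denote spatial derivatives and dots denote time derivatives;
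\item $|\nu|=\sum_j|\nu_j|$ for $\nu\in\Z^n$, and $\T^n$ is the $n$-torus;
\item entropy means the topological entropy of the time-one map;
\item a point is \emph{recurrent} if its forward orbit is bounded in $X$ and it lies in its own $\omega$-limit set.
\end{itemize}

\section{Imaginary eigenvalues on graphs with a cycle}

In this section and the next, $\Gamma$ has a cycle and a branch point. Fix a simple cycle $\Cy$, of length $\ell$, and orient its edges consistently. The other edges are called \emph{side edges}. Let $d_*\ge1$ be the number of ends of side edges that lie on $\Cy$. Choose one such end, at a vertex $v$, and parametrize the corresponding edge as $e_*=[0,\ell_*]$ with $v$ at $x=0$.

For $c>0$ and a real potential $q_c$, smooth on each edge, consider
\begin{equation}\label{Lc}
Lu=u''-c\,\mathbf 1_{\Cy}\,u'+q_c(x)u
\end{equation}
with the Kirchhoff conditions. This operator is sectorial and has compact resolvent. Since $\int_\Cy(\psi u)'\,dx=0$ for continuous $\psi$ and $u$, the transpose $L^T$ has the same vertex conditions. It is obtained from $L$ by reversing the orientation of $\Cy$.

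\begin{theorem}\label{thm-spectrum}
For all integers $n,N\ge1$ there are $c$ and $q_c$ with the following properties.
\begin{itemize}
\item[(a)] The spectrum of $L$ on $i\R$ consists of $2n$ algebraically simple eigenvalues $\pm i\tau_1,\dots,\pm i\tau_n$.
\item[(b)] $\nu\cdot\tau\ne0$ for all $\nu\in\Z^n$ with $0<|\nu|\le2N+2$.
\item[(c)] Let $L\varphi_k=i\tau_k\varphi_k$, $L^T\psi_k=i\tau_k\psi_k$ and $\int_\Gamma\psi_k\varphi_k\,dx=1$. Then the functions
\begin{equation}\label{Fk}
F_{k,\nu}=\re(\psi_k\varphi_k)\prod_{j=1}^n|\varphi_j|^{2\nu_j},\qquad 1\le k\le n,\quad \nu\in\Z_{\ge0}^n,\quad|\nu|\le N,
\end{equation}
are linearly independent on $e_*$.
\end{itemize}
\end{theorem}

For large $c$ the cycle acts as a delay line. At frequencies of order $c$, each side edge acts as a half-line in the variable $\xi=\sqrt c\,x$. We replace it by the logarithmic derivative of its decaying solution, which leaves a junction condition that depends on the spectral parameter. Such a reduction is used for the tadpole graph in \cite[Sections 5 and 6]{NPS}. Here we also need to prescribe that logarithmic derivative.

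Write $\sigma=\sigma(z)=\sqrt{1+z}$ with $\re\sigma>0$. The first lemma is the classical insertion of eigenvalues of Gelfand and Levitan \cite{GL}; see also \cite{GT}.

\begin{lemma}\label{lem-weyl}
Let $p_1,\dots,p_n>0$ be distinct and let $A_1,\dots,A_n>0$. There is a real smooth function $q$ on $[0,\infty)$ such that, for $z\notin(-\infty,-1]\cup\{p_1,\dots,p_n\}$, the equation $Y''+qY=\sigma^2Y$ has a solution $Y(\xi;z)=O(e^{-\xi\re\sigma})$ with
\begin{equation}\label{weyl}
Y(0;z)=1,\qquad -Y'(0;z)=m(z):=\sigma+\sum_{j=1}^n\frac{A_jp_j}{p_j-z}.
\end{equation}
The function $q$ depends continuously on $A$ and decays exponentially, locally uniformly in $A$.
\end{lemma}

\begin{proof}
Put $\kappa_j=\sqrt{1+p_j}$, $K={\rm diag}(\kappa_j^2)$ and $s_j(\xi)=\kappa_j^{-1}\sinh\kappa_j\xi$. Define
$$
G={\rm diag}\Big(\frac1{A_jp_j}\Big)+\int_0^\xi ss^T,\qquad \chi=G^{-1}s,\qquad q=2(s\cdot\chi)'=2(\log\det G)''.
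$$
We have $G'=ss^T$ and $KG-GK=s's^T-s(s')^T$. Differentiating $\chi$ twice and using these identities gives $\chi''+q\chi=K\chi$. Let $e=e^{-\sigma\xi}$ and
$$
w_j=\frac{s_je'-s_j'e}{\sigma^2-\kappa_j^2},\qquad Y=e-\chi\cdot w.
$$
Since $w'=se$, we obtain $Y''+qY-\sigma^2Y=(q-2(s\cdot\chi)')e=0$. At $\xi=0$ we have $\chi=0$, $\chi_j'=A_jp_j$ and $w_j=(p_j-z)^{-1}$, which gives \eqref{weyl}.

Let $E={\rm diag}(e^{\kappa_j\xi}/2\kappa_j)$. As $\xi\to\infty$, the matrix $E^{-1}GE^{-1}$ converges exponentially, together with its derivatives, to the positive definite matrix $((\kappa_i+\kappa_j)^{-1})$. Hence $q$ decays exponentially and $E\chi$ is bounded. As $E^{-1}w=O(|e|)$, we get $Y=O(|e|)$.
\end{proof}

The combined effect of the side edges will be described by
$$
M(z)=(d_*-1)\sigma(z)+m(z).
$$
The next lemma makes $n$ different modes of the cycle suffer equal damping.

\begin{lemma}\label{lem-tuning}
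There are positive $\omega_1<\dots<\omega_n$ in $\frac{2\pi}\ell\Z$, and positive $p_j$, $A_j$, $B$, such that:
\begin{itemize}
\item[(i)] for $\omega\in\frac{2\pi}\ell\Z$, we have $\re M(i\omega)=B$ if and only if $\omega=\pm\omega_k$ for some $k$;
\item[(ii)] the affine map $A\mapsto(\re M(i\omega_k))_{k=1}^n$ is invertible;
\item[(iii)] $\sum\nu_k\omega_k\ne0$ and $\sum\nu_k\re\sigma(i\omega_k)\ne0$ whenever $0<|\nu|\le2N+2$.
\end{itemize}
\end{lemma}

\begin{proof}
For a large integer $\Lambda$, put $\omega_k=\frac{2\pi}\ell\Lambda^{3^k}$ for $k\le n+1$, and $p_j=\sqrt{\omega_j\omega_{j+1}}$. In each sum in (iii) the last nonzero term dominates, so (iii) holds. Let $r_k=d_*\re\sigma(i\omega_k)$. The conditions $\re M(i\omega_k)=B$ read
\begin{equation}\label{linear}
\sum_jT_{kj}A_j=B-r_k,\qquad T_{kj}=\frac{p_j^2}{p_j^2+\omega_k^2}.
\end{equation}
Let $T^0_{kj}=1$ for $j\ge k$ and $T^0_{kj}=0$ otherwise. Then $|T_{kj}-T^0_{kj}|\le\omega_j/\omega_{j+1}$. Thus $T\to T^0$ as $\Lambda\to\infty$, which gives (ii).

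Take $B=r_n+1$. With $T^0$ in place of $T$, the solution of \eqref{linear} is $A_n^0=1$ and $A^0_j=r_{j+1}-r_j\ge1$ for $j<n$. Since $A^0_j=O(\omega_{j+1}^{1/2})$ and $\omega_j\omega_{j+1}^{-1/2}\to0$, we have $(T-T^0)A^0\to0$. So the solution of \eqref{linear} is $A=A^0+o(1)$, and it is positive. Fix such a $\Lambda$.

Now vary $B$ slightly and keep \eqref{linear}. For fixed $\omega$, the number $\re M(i\omega)-B$ is affine in $B$, with slope
$$
-1+\sum_j\frac{dA_j}{dB}\,\frac{p_j^2}{p_j^2+\omega^2}.
$$
As a rational function of $\omega^2$, the slope has a numerator of degree exactly $n$. It vanishes at $\omega_1^2,\dots,\omega_n^2$, and hence nowhere else. Therefore (i) fails for at most countably many $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spectrum}]
Let $A$ range over a small closed ball around the vector found in Lemma \ref{lem-tuning}, with $B$ and $p_j$ fixed. All estimates below are uniform on this ball. Take a smooth cutoff $\zeta$ on $e_*$, equal to $1$ near $0$ and supported in $[0,\ell_*/2)$. Set
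$$
q_c=\begin{cases}B\sqrt c/\ell&\text{on }\Cy,\\ -c+c\,\zeta(x)\,q(\sqrt c\,x)&\text{on }e_*,\\ -c&\text{on the other side edges.}\end{cases}
$$
We study $Lu=czu$ for large $c$. The parameter $z$ lies either on $i\R$ or in a fixed bounded part of the strip $|\re z|\le\frac12\min(1,p_1)$. Let $U$ be the vector of vertex values of $u$. We write $\mathcal E$ for any term that is $O(e^{-\delta\sqrt c})$ for some $\delta>0$, uniformly in such $z$.

\smallskip
\emph{Step 1: the side edges.} In the variable $\xi$, the equation on a side edge is $Y''+\tilde qY=\sigma^2Y$. Here $\tilde q=0$, except on $e_*$, where $\|\tilde q-q\|_{L^1}=\mathcal E$. Let $J\sim e^{-\sigma\xi}$ be the Jost solution. By its Volterra equation, $e^{\sigma\xi}J$ and $\sigma^{-1}e^{\sigma\xi}J'$ are bounded, and depend Lipschitz continuously on the potential in $L^1$, uniformly in $z$.

For the potential $q$, the solution $J$ is a nonzero multiple of $Y(\cdot\,;z)$, so $J(0)\neq0$. Also $J(0)\to1$ as $z\to\infty$. Thus $J(0)$ stays away from zero for both $q$ and $\tilde q$. Near the far end of the edge, the solution with data $(0,1)$ at $\xi=0$ equals $(2\sigma)^{-1}J(0)e^{\sigma\xi}(1+\mathcal E)$.

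It follows that $u$ is determined on each side edge by its end values. Its derivative into the edge at an end $w$ is $-\sqrt c\,\sigma U_w$, except at the initial end of $e_*$, where it is $-\sqrt c\,m(z)U_v$. The error in both cases is $\sqrt c\,|\sigma|\,|U|\,\mathcal E$.

\smallskip
\emph{Step 2: the cycle.} The characteristic roots on $\Cy$ are $\mu$ and $\mu+D$, where
$$
D=\big(c^2+4cz-4B\sqrt c/\ell\big)^{1/2},\qquad\mu=\tfrac12(c-D).
$$
Number the vertices of $\Cy$ cyclically, and let $l_j$ be the length of the edge from vertex $j-1$ to vertex $j$. On that edge
\begin{equation}\label{edge}
u=U_{j-1}e^{\mu x}+\big(U_j-e^{\mu l_j}U_{j-1}\big)e^{(\mu+D)(x-l_j)}+|U|\mathcal E .
\end{equation}
The formula can be differentiated, with an error $|D||U|\mathcal E$. The ratio $\sqrt c\,\sigma/D$ is bounded. After normalization, the Kirchhoff conditions become
\begin{equation}\label{kirch}
\Big(1+\frac{\sqrt c\,M_j}D\Big)U_j-e^{\mu l_j}U_{j-1}=|U|\mathcal E,\qquad U_w=|U|\mathcal E\quad(w\notin\Cy).
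\end{equation}
Here $M_j$ is the sum of the terms $\sigma$ or $m$ from the side edges at vertex $j$, so that $\sum_j M_j=M$. Hence $cz$ is an eigenvalue exactly when the determinant of this linear system vanishes. The determinant is analytic in $z$ and equals
\begin{equation}\label{det}
\Delta(z)=\prod_j\Big(1+\frac{\sqrt c\,M_j}D\Big)-e^{\mu\ell}+\mathcal E.
\end{equation}

\smallskip
\emph{Step 3: high frequencies.} Let $z=i\omega$ with $\omega\ge C$. The arguments of $\sigma$ and $D$ both lie in $[0,\pi/4]$. Moreover $m=\sigma+O(1)$ and $|D|\le c+2\sqrt c\,|\sigma|$. If $C$ is large, every factor in \eqref{det} therefore has modulus at least $1$. The factor at $v$ has modulus at least
$$
1+\frac{\sqrt c\,|\sigma|}{2|D|}\ge1+\frac16\min\big(1,\sqrt{C/c}\big).
$$
On the other hand, $\re D\ge(c^2-4B\sqrt c/\ell)^{1/2}$ gives $|e^{\mu\ell}|\le1+2Bc^{-1/2}$. Fix $C>\omega_n$ large enough. Then for all large $c$ there is no eigenvalue $ic\omega$ with $|\omega|\ge C$.

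\smallskip
\emph{Step 4: bounded frequencies.} For bounded $z$ we have $D=c+O(1)$ and $\mu=-z+Bc^{-1/2}/\ell+O(c^{-1})$. Hence
$$
\Delta(z)=1-e^{-z\ell}+c^{-1/2}\big(M(z)-Be^{-z\ell}\big)+O(c^{-1}).
$$
By Rouch\'e's theorem, the zeros near the segment $i[-C,C]$ are simple. There is one for each $\omega\in\frac{2\pi}\ell\Z\cap[-C,C]$, namely
$$
z_\omega=i\omega+\frac{B-M(i\omega)}{\ell\sqrt c}+O(c^{-1}).
$$
Shrink the ball of parameters $A$ if necessary. Lemma \ref{lem-tuning}(i) then gives $\re z_\omega\ne0$ unless $\omega=\pm\omega_k$.

The continuous maps $A\mapsto(\ell\sqrt c\,\re z_{\omega_k})_k$ converge uniformly to an invertible affine map that vanishes at the center of the ball. By Brouwer's theorem they have zeros $A(c)$, which tend to the center. With $A=A(c)$, the imaginary spectrum of $L$ is $\{\pm i\tau_k\}$, where $\tau_k=c\,\omega_k+O(\sqrt c)$. Property (b) follows from Lemma \ref{lem-tuning}(iii).

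\smallskip
\emph{Step 5: the eigenfunctions.} At $z=z_{\omega_k}$, the matrix of \eqref{kirch} converges to a matrix of corank one. So the eigenvalue is geometrically simple, and we may normalize $\varphi_k(v)=1$. By \eqref{edge}, $\varphi_k\to e^{-i\omega_kx}$ uniformly on $\Cy$, where $x$ is arclength from $v$. By Step 1, $\varphi_k\to0$ in $L^2$ on the side edges, and on $e_*$
$$
\varphi_k(\xi/\sqrt c)\to Y_k(\xi):=Y(\xi;i\omega_k)\quad\text{locally uniformly in }\xi\ge0.
$$
Reverse the orientation to treat the eigenfunction $\tilde\psi_k$ of $L^T$ with $\tilde\psi_k(v)=1$. It has the same limits on the side edges, and it tends to $e^{i\omega_kx}$ on $\Cy$. Thus $\int\tilde\psi_k\varphi_k\to\ell\ne0$. This proves algebraic simplicity and completes (a).

It also shows that $F_{k,\nu}(\xi/\sqrt c)$ converges locally uniformly to
$$
F^\infty_{k,\nu}=\ell^{-1}\re(Y_k^2)\prod_j|Y_j|^{2\nu_j}.
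$$
Let $\sigma_k=\sigma(i\omega_k)$. Since $Y_k$ is a nonzero multiple of the Jost solution, as $\xi\to\infty$
$$
F^\infty_{k,\nu}=e^{-2\varrho\xi}\big(C_{k,\nu}\cos(2\xi\im\sigma_k+\vartheta_k)+o(1)\big),\qquad \varrho=\re\sigma_k+\sum_j\nu_j\re\sigma_j,
$$
with $C_{k,\nu}>0$. Suppose a nontrivial linear combination vanishes, and keep only its terms with the least $\varrho$. By Lemma \ref{lem-tuning}(iii), at most one such term occurs for each $k$. The numbers $\im\sigma_k$ are positive and distinct, so the resulting sum of cosines does not tend to zero. This is a contradiction.

The $F^\infty_{k,\nu}$ are therefore independent on $[0,\infty)$, and hence on some bounded interval. Independence on that interval is stable under uniform convergence. This proves (c) for large $c$.
\end{proof}

\section{Arbitrary dynamics on graphs with a cycle}

We now add a small polynomial reaction term to \eqref{Lc}. Property (c) of Theorem \ref{thm-spectrum} lets us prescribe every coefficient of the resulting amplitude equations.

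\begin{theorem}\label{thm-universal}
Let $\Gamma$ have a cycle $\Cy$ and a branch point. Let $n,r\ge1$, let $h$ be a $C^r$ vector field on a closed ball $\mathcal B\subset\R^n$, and let $\delta>0$. Then there are $c,\varepsilon>0$, a smooth function $g(x,u)$, and a $C^r$ embedding of $\mathcal B\times\T^n$ into $X$ whose image is locally invariant under
\begin{equation}\label{rda}
u_t=u_{xx}-c\,\mathbf 1_\Cy\,u_x+g(x,u).
\end{equation}
In the coordinates $(y,\theta)\in\mathcal B\times\T^n$, the flow on the image is
\begin{equation}\label{slow}
\dot y=\varepsilon\big(h(y)+R(y,\theta)\big),\qquad\dot\theta=\tau+S(y,\theta),
\end{equation}
where $\tau\in\R^n$ is constant and $\|R\|_{C^r}+\|S\|_{C^r}<\delta$.
\end{theorem}

\begin{proof}
Translate $\mathcal B$ into the open positive orthant. By polynomial approximation of $h_k(y)/y_k$ in $C^r$, we may assume that
$$
h_k(y)=2y_k\sum_{|\nu|\le N}h_{k,\nu}\,y^\nu .
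$$
Take $L$ from Theorem \ref{thm-spectrum} for these $n$ and $N$. Let $\mathbf e_k$ be the standard basis vectors of $\Z^n$. By (c), for each $d=0,\dots,N$ there is a real smooth function $\gamma_d$, compactly supported inside $e_*$, such that
\begin{equation}\label{moments}
\frac{(2d+1)!}{(\nu+\mathbf e_k)!\,\nu!}\int\gamma_dF_{k,\nu}\,dx=h_{k,\nu}\qquad(1\le k\le n,\ |\nu|=d).
\end{equation}
Consider the family
\begin{equation}\label{family}
u_t=Lu+\sum_{d=0}^N\eta_d\,\gamma_d(x)\,u^{2d+1},\qquad\eta\in\R^{N+1}.
\end{equation}
For $z\in\mathbb C^n$ write $u_z=\sum_k(z_k\varphi_k+\bar z_k\bar\varphi_k)$. We use the center manifold theorem with parameters \cite{He,VI}. It gives a locally invariant manifold $u=u_z+\Psi(z,\eta)$ for $(z,\eta)$ near zero. The map $\Psi$ is $C^{r+2}$ and takes values in the complementary spectral subspace. Since \eqref{family} is linear at $\eta=0$, we have $\Psi(z,0)=0$.

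Fix $\rho>0$ so small that $z=\rho Z$ lies in the domain of $\Psi$ whenever $(|Z_k|^2)_k$ is within distance $1$ of $\mathcal B$. Put $\eta_d=\varepsilon\rho^{-2d}$. As $\varepsilon\to0$, the equation on the center manifold is
\begin{equation}\label{Zeq}
\dot Z_k=i\tau_kZ_k+\varepsilon\sum_d\int\psi_k\,\gamma_d\,u_Z^{2d+1}\,dx+O(\varepsilon^2),
\end{equation}
with the remainder measured in $C^r$.

The term of order $\varepsilon$ is a sum of monomials $G_{k,a,b}Z^a\bar Z^b$ with $|a|+|b|\le2N+1$. By (b), the number $(a-b-\mathbf e_k)\cdot\tau$ vanishes only if $a=b+\mathbf e_k$. The near-identity change of variables
$$
\tilde Z_k=Z_k-\varepsilon\sum_{a\ne b+\mathbf e_k}\frac{G_{k,a,b}\,Z^a\bar Z^b}{i\,(a-b-\mathbf e_k)\cdot\tau}
$$
removes all other monomials. Writing $\tilde Z_k=\sqrt{y_k}\,e^{i\theta_k}$, we obtain
$$
\dot y_k=2\varepsilon y_k\sum_\nu\re G_{k,\nu+\mathbf e_k,\nu}\;y^\nu+O(\varepsilon^2),\qquad\dot\theta_k=\tau_k+O(\varepsilon).
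$$
By the multinomial formula, $\re G_{k,\nu+\mathbf e_k,\nu}$ is the left side of \eqref{moments}. So \eqref{slow} holds with $R,S=O(\varepsilon)$ in $C^r$. Equation \eqref{family} has the form \eqref{rda}, and the theorem follows for small $\varepsilon$.
\end{proof}

\begin{remark}
Only a bounded range of $u$ enters the construction. We may therefore take $g=-u$ for large $|u|$, which makes \eqref{rda} dissipative.
\end{remark}

\section{Horseshoes in a model system}

We need a form of chaos that survives $C^0$ perturbations and the presence of fast phases. Let $h$ be a smooth vector field on $\R^3$. Let $\Sigma$ be a surface transversal to $h$, with coordinates $(s,\eta)$, that contains a rectangle $\mathcal R=[s_-,s_+]\times[-\eta_0,\eta_0]$. Let $J_0,J_1$ be disjoint closed subintervals of $[s_-,s_+]$, and put $\mathcal R_i=J_i\times[-\eta_0,\eta_0]$.

We say that $h$ \emph{has a horseshoe} if the points of $\mathcal R_0\cup\mathcal R_1$ return to $\Sigma$ after a positive continuous time, and the return map $\mathcal P$ has these properties:
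\begin{itemize}
\item $|\eta\circ\mathcal P|<\eta_0$;
\item for $i=0,1$, we have $s\circ\mathcal P<s_-$ on one vertical side of $\mathcal R_i$, and $s\circ\mathcal P>s_+$ on the other.
\end{itemize}
The following lemma is the standard argument for topological horseshoes \cite{KY}.

\begin{lemma}\label{lem-entropy}
Let $h$ have a horseshoe, and let $K$ be a compact neighborhood of the orbit segments above. There is $\delta>0$ with the following property. Every Lipschitz system
$$
\dot y=h(y)+R(y,\theta),\qquad\dot\theta=S(y,\theta)
$$
on $K\times\T^m$, with $m\ge0$ and $|R|\le\delta$, has a compact invariant set of positive entropy that contains no equilibria.
\end{lemma}

\begin{proof}
By transversality, for small $\delta$ the return time $T$ and the return map $\mathcal P$ persist as continuous maps on $(\mathcal R_0\cup\mathcal R_1)\times\T^m$. The strict inequalities persist as well.

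Call a path in $\mathcal R\times\T^m$ a crossing if it joins $s=s_-$ to $s=s_+$. For each $i$, every crossing has a subpath in $\mathcal R_i\times\T^m$ whose image under $\mathcal P$ is again a crossing. By nested intervals, every sequence in $\{0,1\}^{\mathbb N}$ is the itinerary of some point.

Let $\Omega_+$ be the compact set of points whose forward iterates all lie in $(\mathcal R_0\cup\mathcal R_1)\times\T^m$. Put $\Omega=\bigcap_k\mathcal P^k(\Omega_+)$. By compactness, $\mathcal P(\Omega)=\Omega$ and every itinerary occurs in $\Omega$. The orbit segments starting in $\Omega$ form a compact invariant set without equilibria.

Suppose two orbits starting in $\Omega$ stay $\delta'$-close for time $k\max T$, where $\delta'$ is small. If corresponding return times differ by $O(\delta')$, then the next ones differ by a small amount, since $T$ is uniformly continuous. Transversality improves this to $O(\delta')$ again, with the same constant. The two orbits therefore share their first $k$ symbols. So the entropy is at least $\log2/\max T$.
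\end{proof}

The system that we shall obtain on trees is
\begin{equation}\label{model}
\begin{aligned}
\mu(y)\,\dot y&=G_0(y)+G_1(y-a)+\kappa(y)\,G_3(y-b),\\
\dot a&=G_2(a)-G_1(y-a),\\
\dot b&=G_4(b)-G_3(y-b).
\end{aligned}
\end{equation}
For constant $\kappa>0$ it is a gradient system. For variable $\kappa$ we make it switch between two planar flows, following R\"ossler's reinjection mechanism \cite{Ro}.

\begin{proposition}\label{prop-model}
There are smooth functions $G_0,\dots,G_4$, a smooth function $\kappa$ with values in $[\frac1{100},100]$, and $\mu_0>0$, such that \eqref{model} has a horseshoe for every smooth $\mu$ with $0<\mu\le\mu_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the functions.} Choose a smooth $V$ with $0<V\le20$ such that
$$
V=1\ \text{on }(-\infty,-\tfrac12],\qquad V=20\ \text{on }[\tfrac12,\infty),\qquad\int_{-1}^1\frac{da}{V(a)}=2.
$$
For small $r>0$, write $s=(b-1)/r$ and $W(b)=1+1000\,r\sin s$. Choose smooth $P$ and $Q$ with
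\begin{align*}
&0\le P\le41,&&P=0\ \text{on }(-\infty,5],&&P(10-a)=21+V(a)\ \text{for }|a|\le2,\\
&-23\le Q\le0,&&Q=0\ \text{on }[-5,\infty),&&Q(-10-b)=-21-W(b)\ \text{for }|b|\le2.
\end{align*}
Let $\kappa=\frac1{100}$ for $y\le-3$ and $\kappa=100$ for $y\ge3$. With a function $g$ chosen in Step 3, set
\begin{gather*}
G_0(y)=g(y)+(1+\kappa(y))y,\qquad G_1(x)=P(x)-x,\qquad G_3(x)=Q(x)-x,\\
G_2(a)=a+10+V(a),\qquad G_4(b)=b-11.
\end{gather*}
Write $\xi=(a,b)$; it will stay in $[-2,2]^2$. System \eqref{model} becomes
\begin{gather*}
\mu\dot y=g(y)+\Phi(y,\xi),\qquad\Phi=a+P(y-a)+\kappa(y)\big(b+Q(y-b)\big),\\
\dot a=V(a)+10+y-P(y-a),\qquad\dot b=y-11-Q(y-b).
\end{gather*}
At $y=10$ we have the \emph{upper flow} $\dot\xi=(-1,-1)$. At $y=-10$ we have the \emph{lower flow} $\dot\xi=(V(a),W(b))$. Up to additive constants, $\Phi(\pm10,\cdot)$ equals $H_\pm$, where
$$
H_+=(a+1)+(V(a)-1)+100(b+1),\qquad H_-=(a-1)+\tfrac1{100}(b-1)-10\,r\sin s.
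$$
Define the arcs
$$
\Sigma_+=\{H_+=0,\ |a-b|\le20r\},\qquad\Sigma_-=\{H_-=0,\ |s|\le20\}.
$$
They lie within $O(r)$ of $(-1,-1)$ and $(1,1)$, respectively.

\smallskip
\emph{Step 2: the limiting return map.} Start on $\Sigma_-$ with $s\in[-1,4]$, so that $a-b=r(10\sin s-1.01s)$. The upper flow preserves $a-b$. Along it, $H_+$ is positive while $a\ge-\frac12$ and then decreases strictly. The orbit thus first meets $H_+=0$ on $\Sigma_+$, transversally.

From there follow the lower flow. The variable $a$ reaches $\frac12$ at time $2-\frac1{40}+O(r)$. Until then $b<1$, and so $H_-<0$. Afterwards
$$
\dot H_-=20+\big(\tfrac1{100}-10\cos s\big)W>9.
$$
At time $2$ we have $\xi=(1,1)+O(r)$. Hence the orbit first meets $H_-=0$ transversally, within $O(r)$ of $(1,1)$. Let $s^*$ be the value of $s$ there.

The lower flow preserves $I=\int_{-1}^aV^{-1}-\int_{-1}^bW^{-1}$, and $\int_{-1}^bW^{-1}=b+1+O(r^2)$. On $\Sigma_+$ this gives $I=a-b+O(r^2)$. Near $(1,1)$ it gives $I=\frac1{20}(a-1)-(b-1)+O(r^2)$. Equating the two values, we find
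\begin{equation}\label{map}
1.0005\,s^*-\tfrac12\sin s^*=1.01\,s-10\sin s+O(r).
\end{equation}
Fix $r$ small. Then $|s^*|<15$ for all $s\in[-1,4]$. The right side of \eqref{map} exceeds $7$ at $s=-1$ and $s=4$, and is below $-7$ at $s=1$ and $s=2$. Therefore
\begin{equation}\label{cover}
s^*>6\ \text{ for }s=-1,\,4,\qquad s^*<-6\ \text{ for }s=1,\,2.
\end{equation}

\smallskip
\emph{Step 3: the switches.} For $\xi\in\Sigma_-$, $\tilde\xi\in\Sigma_+$ and $|y|\le10$, we claim that $\Phi(y,\xi)>\Phi(y,\tilde\xi)$. Both components of $\xi-\tilde\xi$ exceed $1$. For $|y|\le3$ the terms $P$ and $Q$ vanish. For $y\le-3$ the difference is at least $1-\frac{23}{100}$, and for $y\ge3$ it is at least $100-41$. This proves the claim.

The Lipschitz functions $-\min_{\Sigma_-}\Phi(y,\cdot)$ and $-\max_{\Sigma_+}\Phi(y,\cdot)$ are thus strictly ordered on $[-10,10]$. Choose a smooth function $g_0$ that lies strictly between them on $(-10,10)$. We require it to equal the first at $y=-10$ and the second at $y=10$, and to have a large positive slope at both points. Then $F=g_0+\Phi$ satisfies
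\begin{gather*}
F(\pm10,\cdot)=H_\pm,\qquad\partial_yF>0\ \text{ near }y=\pm10,\\
F>0\ \text{on }(-10,10]\times\Sigma_-,\qquad F<0\ \text{on }[-10,10)\times\Sigma_+.
\end{gather*}
For small $d>0$, let $g=g_0+g_1$. Here $g_1$ vanishes on $[-10,10]$ and satisfies $yg_1(y)\le0$. We take $|g_1|$ so large at $y=\pm(10+d)$ that $y$ cannot leave $[-10-d,10+d]$ while $\xi\in[-2,2]^2$.

\smallskip
\emph{Step 4: the true return map.} Let $\Sigma$ be a neighborhood of $\{0\}\times\Sigma_-$ in the plane $y=0$, with coordinates $s$ and $\eta=H_-$. Take $[s_-,s_+]=[-1,4]$, $J_0=[-1,1]$ and $J_1=[2,4]$. Choose $\eta_0$ so small that $F>0$ for $0\le y\le10$ and $\xi\in\mathcal R$, and that the conclusions of Step 2 hold for all starting points in $\mathcal R$. Below, $o(1)$ refers to $d\to0$ and $\mu_0\to0$, uniformly on $\mathcal R$. The speed $|\dot\xi|$ is bounded independently of $d$ and $\mu$.

An orbit from $\mathcal R$ reaches $y=10$ in time $O(\mu_0)$. It remains in $10\le y\le10+d$ as long as $H_+>0$. Meanwhile $\xi$ follows the upper flow up to $o(1)$. So $H_+$ first vanishes within $o(1)$ of the point found in Step 2.

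Fix $\nu>0$ and a neighborhood $\mathcal U$ of $\Sigma_+$, independent of $d$ and $\mu$, with two properties. First, $F$ has a negative upper bound on $[-10,10-\nu]\times\mathcal U$. Second, $\partial_yF>0$ and $\dot H_+\le-1$ on $[10-\nu,10+\nu]\times\mathcal U$. As long as $y\ge10-\nu$, we have
$$
\mu\dot y\le H_++O(d),\qquad\dot H_+\le-1.
$$
Hence $y$ falls to $10-\nu$ within a further time $o(1)$. It then decreases to $-10$ in time $O(\mu_0)$. During the whole switch, $\xi$ moves by $o(1)$.

The same argument applies at $y=-10$, with $H_-$ and $\Sigma_-$. The orbit follows the lower flow, switches, and crosses $y=0$ upward within $o(1)$ of the point of $\Sigma_-$ found in Step 2. Both crossings of $y=0$ are transversal, so the return time is continuous. The return map has $\eta\circ\mathcal P=o(1)$ and $s\circ\mathcal P=s^*+o(1)$. By \eqref{cover}, it is a horseshoe once $d$ and $\mu_0$ are small.
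\end{proof}

\section{Chaos on trees}

On a tree, every operator $\partial_x^2+b(x)\partial_x+q(x)$ is self-adjoint in a weighted space, so Theorem \ref{thm-spectrum} has no analogue. We use a drift that depends on the solution. It changes the relative weight of the two sides of an edge and produces the factor $\kappa(y)$ in \eqref{model}.

\begin{theorem}\label{thm-tree}
Let $\Gamma$ be a tree with at least two branch points. There is a smooth $f$ for which \eqref{pde} has a compact invariant set of positive entropy that contains no equilibria.
\end{theorem}

Choose an edge $T_0=[0,\ell]$ that joins two branch points, $v$ at $x=0$ and $w$ at $x=\ell$. Let $T_1,T_2$ be two of the other subtrees rooted at $v$, each starting with a single edge. Let $T_3,T_4$ be two such subtrees rooted at $w$. We choose functions $\varphi_i$, smooth on each edge and zero outside $T_i$, as follows.
\begin{itemize}
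\item For $i\ge1$, the function $\varphi_i$ is positive away from the root. Near the root it equals the distance to the root. It is constant near each other vertex of $T_i$.
\item The function $\varphi_0$ is negative inside $T_0$. It equals $-x$ near $v$ and $x-\ell$ near $w$.
\end{itemize}
Their $L^2$ norms can be prescribed freely. With $\mu_0$ from Proposition \ref{prop-model} and a small $m>0$, we take
$$
\|\varphi_0\|^2\le\mu_0/100,\qquad\|\varphi_1\|^2=\|\varphi_3\|^2=m,\qquad\|\varphi_2\|^2=\|\varphi_4\|^2=1.
$$
Let $q=-\varphi_i''/\varphi_i$ on $T_i$, and $q=0$ on the rest of $\Gamma$. This function is smooth and vanishes near the vertices.

Choose smooth $\gamma_i$, compactly supported inside an edge of $T_i$, with $\int\gamma_i\varphi_i=1$. Choose a smooth $\beta\ge0$ with $\int\beta=1$, compactly supported inside $T_0$ and to the right of the support of $\gamma_0$. Our equation is
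\begin{equation}\label{tree}
u_t=u_{xx}+qu+\beta\,\log\kappa\Big(\frac u{\varphi_0}\Big)\,\varphi_0\Big(\frac u{\varphi_0}\Big)_x+\varepsilon\sum_{i=0}^4\gamma_i\,G_i\Big(\frac u{\varphi_i}\Big),
\end{equation}
with $\kappa$ and $G_i$ from Proposition \ref{prop-model}. It has the form \eqref{pde} with smooth $f$. The horseshoe uses $\kappa$ and $G_i$ only on a bounded interval, so we may take them periodic with a large common period $\Lambda$.

For $Y=(y,a,b)$, put $(y_0,\dots,y_4)=(y,\,y-a,\,a,\,y-b,\,b)$ and $u_Y=\sum_i y_i\varphi_i$. These functions satisfy the Kirchhoff conditions. They form a three-dimensional space $\mathcal N$ of equilibria of \eqref{tree} at $\varepsilon=0$. The linearization at $u_Y$ is
$$
L_Yu=u''+qu+\beta\log\kappa(y)\,\varphi_0\,(u/\varphi_0)'.
$$
Define a weight by $\rho_y(x)=\kappa(y)^{\int_0^x\beta}$ on $T_0$, by $\rho_y=1$ on the side of $v$, and by $\rho_y=\kappa(y)$ on the side of $w$.

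\begin{lemma}\label{lem-kernel}
The operator $L_Y$ is self-adjoint in $L^2(\rho_y\,dx)$, and its kernel is $\mathcal N$.
\end{lemma}

\begin{proof}
We can write $L_Yu=\rho_y^{-1}(\rho_yu')'+\tilde qu$ with real $\tilde q$. The weight is constant near each vertex, so $L_Y$ is self-adjoint.

Let $L_Yu=0$. Green's formula for $u$ and $\varphi_1$ on $T_1$ gives $u(v)=0$. In the same way $u(w)=0$. On $T_0$, uniqueness for the initial value problem shows that $u$ is a multiple of $\varphi_0$. For $i\ge1$, the positive function $\varphi_i$ is the principal eigenfunction on $T_i$ with the Dirichlet condition at the root. The principal eigenvalue is simple, so $u$ is a multiple of $\varphi_i$ there. On any remaining subtree, $u$ is harmonic and vanishes at the root, so $u=0$. The Kirchhoff conditions at $v$ and $w$ now give $u\in\mathcal N$.
\end{proof}

Let $\Pi_Y$ be the orthogonal projection onto $\mathcal N$ in $L^2(\rho_y\,dx)$. Define a vector field $h_m$ on $\R^3$ by
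\begin{equation}\label{hm}
u_{h_m(Y)}=\Pi_Y\sum_i\gamma_iG_i(y_i).
\end{equation}

\begin{lemma}\label{lem-slow}
Fix $m>0$. For small $\varepsilon>0$, equation \eqref{tree} has an invariant $C^1$ manifold $\{u_Y+\Psi_\varepsilon(Y)\}$. The flow on it is generated by a $C^1$ vector field and satisfies $\dot Y=\varepsilon(h_m(Y)+o(1))$, uniformly as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
We use the persistence theorem of Bates, Lu and Zeng \cite{BLZ}. It concerns a compact connected $C^2$ manifold that is invariant and normally hyperbolic for a $C^1$ semiflow on a Banach space. It states that every sufficiently $C^1$-close semiflow has a nearby invariant $C^1$ manifold. This manifold converges to the original one in $C^1$ as the perturbation tends to zero.

Let $X_1$ consist of the elements of $X$ that are $L^2$-orthogonal to $\mathcal N$. Equation \eqref{tree} is invariant under translation by $u_Y$ for $Y\in\Lambda\Z^3$. It therefore defines a semiflow on $(\R^3/\Lambda\Z^3)\times X_1$. To work in a Banach space, embed the torus in $\R^6$, let the three added normal variables decay linearly, and cut off the nonlinear terms away from the torus.

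At $\varepsilon=0$ the torus consists of equilibria. By Lemma \ref{lem-kernel}, zero is a semisimple eigenvalue of each $L_Y$, and its eigenspace is the tangent space. The rest of the spectrum is real and, by compactness, uniformly separated from zero. So the torus is normally hyperbolic. We obtain a graph $\Psi=\Psi_\varepsilon$ with values in $X_1$ and with $\|\Psi\|_{C^1}\to0$. Projecting \eqref{tree} onto $\mathcal N$ shows that $\dot Y$ is a $C^1$ function of $Y$.

Solutions on the graph exist for all real times and are classical. They satisfy, in $L^2$,
$$
u_{\dot Y}+D\Psi\,\dot Y=L_Y\Psi+\varepsilon\sum_i\gamma_iG_i(y_i)+O\big(\|\Psi\|_X^2+\varepsilon\|\Psi\|_X\big).
$$
Since $\Psi\perp\mathcal N$, we have $\|\Psi\|_X\le C\|L_Y\Psi\|_{L^2}$. Applying $I-\Pi_Y$ gives $\|\Psi\|_X\le C\varepsilon+o(1)|\dot Y|$. Applying $\Pi_Y$ then gives $\dot Y=\varepsilon h_m(Y)+o(1)(\varepsilon+|\dot Y|)$, and the lemma follows.
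\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
Put $\mu(y)=\int\rho_y\varphi_0^2\,dx$, so that $0<\mu\le\mu_0$. Test \eqref{hm} in $L^2(\rho_y\,dx)$ against $\varphi_0+\varphi_1+\varphi_3$, $\varphi_2-\varphi_1$ and $\varphi_4-\varphi_3$. The system $\dot Y=h_m(Y)$ becomes
\begin{align*}
\mu\dot y+m(\dot y-\dot a)+m\kappa(\dot y-\dot b)&=G_0(y)+G_1(y-a)+\kappa\,G_3(y-b),\\
\dot a-m(\dot y-\dot a)&=G_2(a)-G_1(y-a),\\
\dot b-m(\dot y-\dot b)&=G_4(b)-G_3(y-b).
\end{align*}
The function $\mu$ does not depend on $m$. As $m\to0$, the field $h_m$ therefore converges uniformly to the field $h$ of \eqref{model}, which has a horseshoe. Let $\delta$ be given by Lemma \ref{lem-entropy}. Choose $m$ with $|h_m-h|<\delta/2$. Then choose $\varepsilon$ so that the term $o(1)$ in Lemma \ref{lem-slow} is less than $\delta/2$. Lemma \ref{lem-entropy}, applied in the time $\varepsilon t$, gives the required set.
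\end{proof}

\section{Graphs with the Poincar\'e--Bendixson property}

The two constructions cover every graph except the stars and the circle. We conclude by showing that these are true exceptions.

\begin{theorem}\label{thm-class}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ is a star or a circle.
\item[(ii)] For every smooth $f$, every recurrent point of \eqref{pde} is an equilibrium or lies on a periodic orbit.
\item[(iii)] For every smooth $f$, every compact invariant set of \eqref{pde} has zero entropy.
\end{itemize}
\end{theorem}

For stars we use the Lyapunov functional of Zelenyak \cite{Ze} and Matano \cite{Ma88} on each edge, normalized at the center.

\begin{lemma}\label{lem-star}
On a star, every recurrent point of \eqref{pde} is an equilibrium.
\end{lemma}

\begin{proof}
Parametrize the edges by $[0,\ell_e]$, with the center at $x=0$. For an interval, take either endpoint as the center. The orbit is bounded in $C^1$, so we may assume that $f(x,u,p)$ has compact support in $(u,p)$. On each edge, the method of characteristics gives a smooth positive solution of
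$$
\rho_x+p\rho_u-(f\rho)_p=0,\qquad\rho(0,u,p)=1.
$$
Define
$$
\mathcal L(x,u,p)=\int_0^p(p-s)\,\rho(x,u,s)\,ds-\int_0^u(f\rho)(x,s,0)\,ds.
$$
Then $\mathcal L_{pp}=\rho$ and $\mathcal L_u-\mathcal L_{xp}-p\mathcal L_{up}=-f\rho$. Indeed, the two sides of the last identity agree at $p=0$ and have the same derivative in $p$. Hence
$$
\frac d{dt}\int_\Gamma\mathcal L(x,u,u_x)\,dx=-\int_\Gamma\rho\,u_t^2\,dx+\sum_e\big[\mathcal L_p\,u_t\big]_0^{\ell_e}.
$$
At the leaves $u_x=0$, and so $\mathcal L_p=0$. At the center $\mathcal L_p=u_x$, and these terms cancel by the Kirchhoff conditions. The functional thus decreases strictly along every nonconstant orbit. Such an orbit cannot be recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
Assume (i). For a star, (ii) follows from Lemma \ref{lem-star}. For the circle we use \cite{FM}: the $\omega$-limit set of a bounded orbit is either a periodic orbit, or each of its points has $\alpha$- and $\omega$-limit sets that consist of equilibria. A recurrent point lies in its own $\omega$-limit set, so (ii) follows.

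Assume (ii). Take an ergodic measure of the time-one map on a compact invariant set. Almost every point is recurrent and has an orbit that is dense in the support. So the measure is carried by one equilibrium or one periodic orbit, and its entropy is zero. The variational principle gives (iii).

Finally, suppose that (i) fails. If $\Gamma$ is a tree, it has two branch points, and Theorem \ref{thm-tree} contradicts (iii). Otherwise $\Gamma$ has a cycle and a branch point. Let $h$ be the field of Proposition \ref{prop-model}, and take $K$ and $\delta$ from Lemma \ref{lem-entropy}. Apply Theorem \ref{thm-universal} with $n=3$ and a ball containing $K$. In the time $\varepsilon t$, system \eqref{slow} satisfies the hypotheses of Lemma \ref{lem-entropy}. So (iii) fails in this case too.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BLZ} P.W. Bates, K. Lu and C. Zeng, Existence and persistence of invariant manifolds for semiflows in Banach space, Mem. Amer. Math. Soc. {\bf 135} (1998), no. 645.

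\bibitem{vB} J. von Below, Classical solvability of linear parabolic equations on networks, J. Differential Equations {\bf 72} (1988), 316--337.

\bibitem{CL} Y. Choi and V.G. LeBlanc, Toroidal normal forms for bifurcations in retarded functional differential equations I: Multiple Hopf and transcritical/multiple Hopf interaction, J. Differential Equations {\bf 227} (2006), 166--203.

\bibitem{DP} E.N. Dancer and P. Pol\'a\v cik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. {\bf 140} (1999), no. 668.

\bibitem{FM} B. Fiedler and J. Mallet-Paret, A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations, Arch. Rational Mech. Anal. {\bf 107} (1989), 325--345.

\bibitem{GL} I.M. Gelfand and B.M. Levitan, On the determination of a differential equation from its spectral function, Amer. Math. Soc. Transl. (2) {\bf 1} (1955), 253--304.

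\bibitem{GT} F. Gesztesy and G. Teschl, On the double commutation method, Proc. Amer. Math. Soc. {\bf 124} (1996), 1831--1840.

\bibitem{He} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JR} R. Joly and G. Raugel, A striking correspondence between the dynamics generated by the vector fields and by the scalar parabolic equations, Confluentes Math. {\bf 3} (2011), 471--493.

\bibitem{KY} J. Kennedy and J.A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. {\bf 353} (2001), 2513--2530.

\bibitem{MP} R. Marangell and D.E. Pelinovsky, Selection of the ground state on a compact metric graph, arXiv:2508.05986.

\bibitem{Ma78} H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, J. Math. Kyoto Univ. {\bf 18} (1978), 221--227.

\bibitem{Ma88} H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in {\em Nonlinear Diffusion Equations and Their Equilibrium States II}, Springer, 1988, 139--162.

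\bibitem{MJ} H. Matano and S. Jimbo, Front propagation on a general metric graph, arXiv:2505.24418.

\bibitem{NPS} D. Noja, D. Pelinovsky and G. Shaikhova, Bifurcations and stability of standing waves in the nonlinear Schr\"odinger equation on the tadpole graph, Nonlinearity {\bf 28} (2015), 2343--2378.

\bibitem{Po} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations {\bf 119} (1995), 24--53.

\bibitem{Ro} O.E. R\"ossler, Chaotic behavior in simple reaction systems, Z. Naturforsch. {\bf 31a} (1976), 259--264.

\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, Dynamics Reported (N.S.) {\bf 1} (1992), 125--163.

\bibitem{Ya} E. Yanagida, Stability of nonconstant steady states in reaction-diffusion systems on graphs, Japan J. Indust. Appl. Math. {\bf 18} (2001), 25--42.

\bibitem{Ze} T.I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, Differential Equations {\bf 4} (1968), 17--22.

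\end{thebibliography}

\end{document}
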